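\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\law}{\stackrel{\mathrm{(law)}}{=}}

\title{On interacting hyperbolic Bessel processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ hyperbolic Bessel processes which repel each other with an arbitrary strength $\beta>0$. We express the Dunkl--Laplace transform of their hyperbolic cosines through interacting geometric Brownian motions, for every starting point and in the largest possible range of parameters. For one particle this contains a theorem of Jakubowski and Wi\'sniewolski. We deduce Bougerol and Dufresne identities for all $\beta$. We show that the system started from the origin is a $\beta$-Wishart ensemble with random covariance, and that its heat kernel is completely monotone. Finally, we prove hard-edge universality for all $\beta>0$ when $N\to\infty$ and $t\to0$ at arbitrary relative speed. This covers the whole metallic regime of the DMPK equation.
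\end{abstract}

\noindent\emph{Keywords:} $\beta$-Wishart ensemble; Bougerol's identity; hard edge; Heckman--Opdam process; hyperbolic Bessel process; Laplace transform

\section{Introduction}

Exponential functionals of Brownian motion satisfy several exact identities, the best known being those of Bougerol \cite{Bou} and Dufresne \cite{Du}. Jakubowski and Wi\'sniewolski \cite[Theorem 2.3]{JW} found one for the hyperbolic Bessel process $R$ of index $\alpha\ge-1/2$. With $V_t=\lambda e^{B_t+(\alpha+1/2)t}$, $\lambda>0$, it reads
\begin{equation}\label{JW}
\E e^{-\lambda\cosh R_t}=\E\exp\Bigl(-V_t\cosh R_0-\frac12\int_0^tV_s^2\,\dd s\Bigr).
\end{equation}
The process $R$ is a rank one case of the radial Heckman--Opdam process of type $BC_N$ \cite{Sch}, a system of $N$ particles with a repulsion parameter $\beta>0$. This family includes the radial Brownian motions of the noncompact Grassmannians. It also includes the Dorokhov--Mello--Pereyra--Kumar (DMPK) equation for the transmission eigenvalues of a disordered wire \cite{Be}.

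The multidimensional results closest to \eqref{JW} concern the values of $\beta$ which come from matrices. Rider and Valk\'o \cite{RV} proved a matrix Dufresne identity for $\beta=1,2,4$, and Assiotis \cite{As} a matrix Bougerol identity for $\beta=2$. Assiotis and Li \cite{AL} recently obtained Feynman--Kac dualities for the infinite-dimensional limits of these two models at $\beta=2$, and used them to prove uniqueness. The DMPK equation was solved for $\beta=2$ by Beenakker and Rejaei \cite{BeR}, and less explicitly for $\beta=1,4$ by Caselle \cite{Ca}. Its local statistics in the unitary case, including the hard edge in the metallic regime, were obtained by Wang and Wolfs \cite{WW}.

We use no matrix model, and all our results hold for every $\beta>0$. The main one, Theorem \ref{main}, extends \eqref{JW} to every $N$ and to all parameters for which the process can be started from every point. Bougerol and Dufresne identities for general $\beta$ follow from it. We then show that, started from the origin, $\cosh R_t-\one$ is a $\beta$-Wishart ensemble with random covariance (Theorem \ref{wishart}). This represents the heat kernel as the Laplace transform of a positive measure (Theorem \ref{heat}). The covariance obeys two estimates which do not deteriorate as $N$ grows. Together with a hard-edge limit theorem for $\beta$-Wishart ensembles with general covariance, they show that the smallest particles converge to the point process of Ram\'irez and Rider \cite{RR} whenever $N\to\infty$ and $t\to0$ (Theorem \ref{edge}). For the first transmission eigenvalue of the DMPK equation we also get an explicit error bound, uniform in $N$ and $\beta$. We know of no earlier proof of hard-edge universality in the metallic regime for any $\beta\ne2$.

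\section{Interacting hyperbolic Bessel processes at a fixed time}

Fix $N\ge1$ and $k=\beta/2>0$. For $x\in\R^N$ put
\[
p_m(x)=\sum_ix_i^m,\qquad \det x=\prod_ix_i,\qquad \omega(x)=\prod_{i<j}|x_i-x_j|^{2k}.
\]
We write $\one=(1,\dots,1)$, and scalar functions act on vectors coordinatewise. Our object is the system $0\le R^1\le\dots\le R^N$ given by
\begin{equation}\label{sde}
\dd R^i_t=\dd B^i_t+\Bigl[\bigl(\alpha+\tfrac12\bigr)\coth R^i_t+\frac{b}{\sinh R^i_t}
+k\sum_{j\ne i}\frac{\sinh R^i_t}{\cosh R^i_t-\cosh R^j_t}\Bigr]\dd t,
\end{equation}
where $B$ is an $N$-dimensional Brownian motion. Particles may collide, and the drift need not be integrable at the origin, so we define the system by a martingale problem for $\cosh R$. For the pathwise theory of such equations see \cite{Le,Ma}. Let
\[
D_m=\sum_ix_i^m\partial_i^2+2k\sum_{i\ne j}\frac{x_i^m}{x_i-x_j}\partial_i,\qquad
E_m=\sum_ix_i^m\partial_i,
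\]
and
\[
\A=\A_{\varepsilon,a,b}=\tfrac12(D_2+\varepsilon D_0)+aE_1+bE_0,\qquad a,b\in\R.
\]
These operators have no singularities on smooth symmetric functions $f$. Indeed, if $q$ is a polynomial and $\sigma_{ij}$ exchanges $x_i$ and $x_j$, the antisymmetry of $(\partial_i-\partial_j)f$ gives
\begin{multline}\label{pair}
\frac{q(x_i)\partial_if-q(x_j)\partial_jf}{x_i-x_j}
=\frac{q(x_i)-q(x_j)}{2(x_i-x_j)}(\partial_i+\partial_j)f(x)\\
+\frac{q(x_i)+q(x_j)}4\int_0^1\bigl[(\partial_i-\partial_j)^2f\bigr]\bigl((1-s)x+s\sigma_{ij}x\bigr)\,\dd s .
\end{multline}
The state space is $C(I)=\{x\in I^N:x_1\le\dots\le x_N\}$, in one of two settings. Each comes with a number $\theta$ and a dual interval $I^*$:
\begin{itemize}
\item[(H)] $I=[\ell,\infty)$ with $\ell\in\{0,1\}$, $\varepsilon=-\ell$ and $a\ell+b\ge0$; here $\theta=-1$ and $I^*=[0,\infty)$.
\item[(L)] $I=\R$ and $\varepsilon\in\{0,1\}$; here $\theta=\mathrm{i}$ and $I^*=\R$.
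\end{itemize}
An \emph{$\A$-process} is a continuous $C(I)$-valued process $X$ such that
\begin{equation}\label{mp}
f(X_t)-f(X_0)-\int_0^t\A f(X_s)\,\dd s
\end{equation}
is a martingale for all symmetric $f\in C_c^\infty(\R^N)$. By It\^o's formula, if $R$ solves \eqref{sde}, then $\cosh R$ is an $\A_{-1,\alpha+1,b}$-process. We take this as the definition of the \emph{interacting hyperbolic Bessel process} $R\ge0$ for all $\alpha+1+b\ge0$. The $\A_{0,a,0}$-process is a system of interacting geometric Brownian motions.

By \eqref{pair}, $f_m=(1+|x|^2)^m$ satisfies $|\A f_m|\le C_mf_m$ for $m\in\mathbb N$. Hence, if $X_0$ is bounded, $e^{-C_mt}f_m(X_t)$ is a nonnegative local supermartingale, and
\begin{equation}\label{mom}
\E f_m(X_\tau)\le e^{C_mt}\,\E f_m(X_0)\quad\text{for all stopping times }\tau\le t.
\end{equation}
In that case \eqref{mp} is a martingale for every $f$ in the class $\mathcal T$ of smooth symmetric functions whose derivatives of order at most two grow at most polynomially on $I^N$.

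\begin{proposition}\label{exist}
In both settings there is an $\A$-process with any given initial law. If $I=[1,\infty)$, $\varepsilon=-1$ and $a+b<0$, there is none starting from a point with exactly one coordinate equal to $1$.
\end{proposition}

\begin{proof}
Let $q(v)=v^2+\varepsilon$, and let a symmetric $f\in C_c^\infty$ attain its maximum over $C(I)$, hence over $I^N$, at $x$. For each $i$, either $x_i$ is interior to $I$, $\partial_if=0$ and $\partial_i^2f\le0$, or $x_i=\ell$, $q(x_i)=0$ and $\partial_if\le0$. So $\frac12q(x_i)\partial_i^2f+(ax_i+b)\partial_if\le0$, and \eqref{pair} vanishes when $x_i\ne x_j$. When $x_i=x_j$, it equals $x_i(\partial_i+\partial_j)f+\frac12q(x_i)(\partial_i-\partial_j)^2f\le0$. Thus $\A$ satisfies the positive maximum principle.

By \cite[Theorem 4.5.4]{EK}, the martingale problem has a c\`adl\`ag solution in the one-point compactification of $C(I)$. Take a symmetric $\chi\in C_c^\infty$ equal to $1$ near $0$. Then $\chi(\cdot/n)\to1$ and $\A[\chi(\cdot/n)]\to0$ boundedly and pointwise, so the solution does not explode \cite[Theorem 4.3.8]{EK}. For a test function $f$ and $z$ in its range, the chain rule gives
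\[
|\A(f-z)^2|\le C,\qquad |\A(f-z)^4|\le C(f-z)^2.
\]
Taking $z=f(X_s)$ we get $\E(f(X_t)-f(X_s))^4\le C^2(t-s)^2$. Kolmogorov's criterion, applied to a countable separating family of $f$, shows that $X$ is continuous.

For the second statement let $f(x)=\det(x-\one)\ge0$. At the starting point $f=0$ and $\A f=(a+b)\prod_{i\ge2}(x_i-1)<0$. This would give $\E f(X_t)<0$ for small $t$.
\end{proof}

The exponential in \eqref{JW} will be replaced by the Bessel function $J$ of type $A_{N-1}$. Let $P_\kappa$ be the Jack polynomials of index $1/k$, where $\kappa$ runs over partitions with at most $N$ parts. They form a homogeneous basis of the symmetric polynomials, and \cite[Chapter VI]{Mac}
\begin{equation}\label{jack}
D_2P_\kappa=d_\kappa P_\kappa,\qquad d_\kappa=\sum_i\kappa_i\bigl(\kappa_i-1+2k(N-i)\bigr).
\end{equation}
We use the following known facts (see \cite{BF} and \cite[Sections 2--3]{Ro}).
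\begin{itemize}
\item[(J1)] $J(x,y)=\sum_\kappa j_\kappa P_\kappa(x)P_\kappa(y)$ for certain constants $j_\kappa$, locally uniformly on $\mathbb C^N\times\mathbb C^N$, and $J(x,0)=1$.
\item[(J2)] $J(x,y+s\one)=e^{sp_1(x)}J(x,y)$ and $D_0J(x,\cdot)=p_2(x)J(x,\cdot)$.
\item[(J3)] For real $x$, $J(x,y)=\int e^{\langle\xi,y\rangle}\mu_x(\dd\xi)$, where $\mu_x$ is a probability measure on the convex hull of the permutations of $x$.
\end{itemize}
For a probability measure $\nu$ on $C(I)$ put
\[
\widehat\nu(\lambda)=\int J(\theta\lambda,x)\,\nu(\dd x),\qquad\lambda\in C(I^*).
\]
By (J3), $|\widehat\nu|\le1$. Moreover, $\widehat\nu$ determines $\nu$. In setting (L) this is the injectivity of the Dunkl transform of finite measures \cite{RoV}, applied to the symmetrization of $\nu$. In setting (H), $\widehat\nu$ extends holomorphically to $\{\operatorname{Re}\lambda_i>0\text{ for all }i\}$ and continuously to imaginary $\lambda$, so the same fact applies.

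We can now state the main result.

\begin{theorem}\label{main}
In setting {\rm(H)} or {\rm(L)}, let $X$ be an $\A_{\varepsilon,a,b}$-process with initial law $\nu_0$. Let $V$ be an $\A_{0,a,0}$-process on $C(I^*)$ with $V_0=\lambda$. Then
\begin{equation}\label{dual}
\E J(\theta\lambda,X_t)=\E\Bigl[\widehat\nu_0(V_t)\exp\int_0^t\varphi(V_s)\,\dd s\Bigr],
\qquad \varphi=b\theta p_1+\tfrac12\varepsilon\theta^2p_2 .
\end{equation}
The process $X$ is unique in law and Markov, and the law of $X_t$ depends continuously on the starting point.

In particular, let $a=\alpha+1\ge-b$. The interacting hyperbolic Bessel process started from any $r\in C([0,\infty))$ satisfies, for all $\lambda\in C([0,\infty))$ and $t\ge0$,
\begin{equation}\label{coshdual}
\E J(-\lambda,\cosh R_t)=\E\Bigl[J(-V_t,\cosh r)
\exp\Bigl(-\sum_{i=1}^N\int_0^t\bigl(bV^i_s+\tfrac12(V^i_s)^2\bigr)\dd s\Bigr)\Bigr].
\end{equation}
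\end{theorem}

\begin{proof}
We prove slightly more, for later use. Put $K(\lambda,x)=J(\theta\lambda,x)$. Call a weakly continuous family $(\nu_t)$ of probability measures on $C(I)$ an \emph{$\A$-flow} if each of its moments is locally bounded in $t$ and
\[
\nu_t(f)=\nu_0(f)+\int_0^t\nu_s(\A f)\,\dd s\qquad\text{for }f=K(\lambda,\cdot),\ \lambda\in C(I^*).
\]
We show that, for every $\A$-flow, $\widehat\nu_t(\lambda)$ equals the right-hand side of \eqref{dual}.

By (J3) and the symmetry of $J$, on $(I^*)^N\times I^N$ the derivatives of $K$ of order $n$ in $x$ are bounded by $|\lambda|^n$, and those in $\lambda$ by $|x|^n$. By (J1) and \eqref{jack}, each of $D_2$ and $E_1$ has the same effect on $K$ whether it acts on $x$ or on $\lambda$. By (J2), $E_0^xK=\theta p_1(\lambda)K$ and $D_0^xK=\theta^2p_2(\lambda)K$. Therefore
\begin{equation}\label{gen}
G:=\A^x_{\varepsilon,a,b}K=\bigl(\A^\lambda_{0,a,0}+\varphi(\lambda)\bigr)K .
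\end{equation}
By \eqref{pair}, $G$ is continuous and of polynomial growth. In every case $\operatorname{Re}\varphi\le Nb^2/2$ on $C(I^*)$, so $Z_u=\exp\int_0^u\varphi(V_s)\,\dd s$ is bounded on bounded time intervals. Define
\[
H(s,u)=\E\Bigl[Z_u\int K(V_u,x)\,\nu_s(\dd x)\Bigr],\qquad
H_1(s,u)=\E\Bigl[Z_u\int G(V_u,x)\,\nu_s(\dd x)\Bigr].
\]
The moment bounds give uniform integrability, so $H_1$ is continuous. The flow equation and Fubini's theorem give $\partial_sH=H_1$. By \eqref{gen} and integration by parts,
\[
Z_uK(V_u,x)-\int_0^uZ_vG(V_v,x)\,\dd v
\]
is a local martingale for each $x$. On bounded intervals it is dominated by an integrable variable, so it is a martingale, and $\partial_uH=H_1$. Hence $H(t,0)=H(0,t)$, as claimed. In particular,
\begin{equation}\label{flow}
\text{an $\A$-flow is determined by its initial measure.}
\end{equation}

If $X_0$ is bounded, the laws of $X_t$ form an $\A$-flow, by \eqref{mom} and because $K(\lambda,\cdot)\in\mathcal T$. This gives \eqref{dual}. In general, condition on $\{|X_0|\le n\}$ and let $n\to\infty$. Thus one-dimensional distributions are unique for every initial law, which implies uniqueness in law and the Markov property \cite[Theorem 4.4.2]{EK}. Finally, along a convergent sequence of starting points the laws of $X_t$ are tight by \eqref{mom}, and \eqref{dual} identifies their limit.
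\end{proof}

\begin{remark}
For $N=1$ we have $J(x,y)=e^{xy}$, and \eqref{coshdual} with $b=0$ is \eqref{JW}, now for $\alpha\ge-1$. By Proposition \ref{exist}, the condition $\alpha+1+b\ge0$ cannot be weakened. For $k=1$ and $\varepsilon\in\{0,1\}$, the dual process and the potential are, up to normalization, those of \cite{AL}.
\end{remark}

The cases $\varepsilon=0,1$ give the identities of Dufresne and Bougerol for all $\beta$. For $N=1$ they are due to \cite{Du,Bou,ADY}; for matrix versions see \cite{RV,As}.

\begin{proposition}
Let $V\ge0$ be the $\A_{0,a,0}$-process started from $\one$, and let $W$ be an independent real Brownian motion. Put $F_t=\int_0^tp_1(V_s)\,\dd s$ and $Q_t=\int_0^tp_2(V_s)\,\dd s$.

{\rm(a)} Let $X$ be the $\A_{1,a,b}$-process started from $x\one$, $x\in\R$, and let $Y$ be the $\A_{0,a,1}$-process started from $0$. Then, for each $t$,
\[
p_1(X_t)\law xp_1(V_t)+bF_t+W_{Q_t},\qquad p_1(Y_t)\law F_t .
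\]

{\rm(b)} Let $a<\frac12-k(N-1)$. Then $F_\infty$ and $Q_\infty$ are finite. The variables $F_\infty$ and $bF_\infty+W_{Q_\infty}$ have the law of $p_1$ under, respectively, the inverse Laguerre and the Hua--Pickrell densities
\[
\pi_0(y)\propto\omega(y)\prod_iy_i^{2a-2}e^{-2/y_i}\quad(y_i>0),\qquad
\pi_1(x)\propto\omega(x)\prod_i(1+x_i^2)^{a-1}e^{2b\arctan x_i}.
\]
\end{proposition}

\begin{proof}
(a) For $s>0$, $sV$ is the $\A_{0,a,0}$-process started from $s\one$. By (J2), formula \eqref{dual} with $\lambda=s\one$ equates the characteristic functions in the first identity and the Laplace transforms in the second.

(b) The condition on $a$ makes both densities integrable. Let $\pi$ be one of them, and let $\A$ be $\A_{0,a,1}$ or $\A_{1,a,b}$ accordingly. Then $\pi\A f=\frac12\sum_i\partial_i((x_i^2+\varepsilon)\pi\,\partial_if)$, so $\int\pi\A f\,\dd x=0$ for test functions $f$. Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK} gives a stationary solution with marginal $\pi$. It has a continuous version, as in the proof of Proposition \ref{exist}. By \eqref{dual},
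\[
\widehat\pi(s\one)=\E\Bigl[\widehat\pi(sV_t)\exp\int_0^t\varphi(sV_u)\,\dd u\Bigr].
\]
For $\pi_0$ this yields $\E e^{-sF_\infty}\ge\widehat\pi_0(s\one)$, and letting $s\to0$ gives $F_\infty<\infty$. Hence $V$ spends finite time outside each neighbourhood of $0$, and for either density $\widehat\pi(sV_t)\to1$ in Ces\`aro mean. Averaging over $t$ gives
\[
\widehat\pi_0(s\one)=\E e^{-sF_\infty},\qquad
\widehat\pi_1(s\one)=\E e^{\mathrm{i}sbF_\infty-s^2Q_\infty/2}.
\]
Letting $s\to0$ shows that $Q_\infty<\infty$, and both identities in law follow.
\end{proof}

The process $Y$ will serve as a random covariance. The bounds in the next proposition do not depend on $a$ and do not grow with $N$.

\begin{proposition}\label{cov}
Let $Y$ be the $\A_{0,a,1}$-process on $C([0,\infty))$. If it starts in $(0,\infty)^N$, it stays there. If $Y_0=0$ and $t>0$, then $Y_t\in(0,\infty)^N$ almost surely, and $S_t=p_1(1/Y_t)$ satisfies
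\begin{equation}\label{est}
\operatorname{Var}(\log S_t)\le t,\qquad
\E\frac{p_2(1/Y_t)}{S_t^2}\le\frac1N+\Bigl(k+\frac14\Bigr)t .
\end{equation}
\end{proposition}

\begin{proof}
Put $a_0=a-\frac12+\frac k2(N-1)$ and $O=\{w_1<\dots<w_N\}$. The function
\[
\Phi(w)=\sum_i(e^{-w_i}-a_0w_i)-k\sum_{i<j}\log\sinh\frac{w_j-w_i}2,
\]
extended by $+\infty$ outside $O$, is convex and lower semicontinuous. By a theorem of C\'epa and L\'epingle (see \cite[Theorem 1]{Le}), for each $w_0\in\overline O$ the equation
\begin{equation}\label{log}
\dd w_t=\dd B_t-\nabla\Phi(w_t)\,\dd t+n_t\,\dd L_t
\end{equation}
has a unique strong solution in $\overline O$. Here $L$ is continuous and increases only on $\partial O$, and $n_t$ is a unit inward normal. The drift is locally integrable in time, and the time spent on $\partial O$ is zero.

A normal at $w$ is a combination of the vectors $e_{i+1}-e_i$ with $w_i=w_{i+1}$. So the last term of \eqref{log} does not contribute to It\^o's formula for symmetric functions. Since $y_i/(y_i-y_j)=\frac12+\frac12\coth\frac{w_i-w_j}2$ for $y=e^w$, the process $e^{w}$ is the $\A_{0,a,1}$-process. This proves the first statement.

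Now let $Y_0=\eta\one$ with $\eta>0$. We prove three bounds which are uniform in $\eta$.

First, let $\bar w$ and $\bar B$ be the averages of the coordinates. By Jensen's inequality, the drift of $\bar w$ is at least $a_0+e^{-\bar w}$. Differentiating $\exp(\bar w_t-\bar B_t-a_0t)$, we get
\begin{equation}\label{low}
(\det Y_t)^{1/N}=e^{\bar w_t}\ge\int_0^te^{\bar B_t-\bar B_s+a_0(t-s)}\,\dd s .
\end{equation}

Second, let $w'$ solve \eqref{log} with $B+h$ in place of $B$, where $h$ is a Cameron--Martin path. Convexity of $\Phi$ and $O$ gives $\dd|w-w'|^2\le2|w-w'||\dot h|\,\dd t$. Hence $|w_t-w'_t|\le\sqrt t\,\|\dot h\|_{L^2}$. The function $\log\sum_ie^{-w_i}$ is $1$-Lipschitz, so $\log S_t$ is a $\sqrt t$-Lipschitz functional of $B$ in Cameron--Martin directions. The Gaussian Poincar\'e inequality \cite[Chapter 5]{Bo} gives $\operatorname{Var}(\log S_t)\le t$.

Third, put $S=\sum_ie^{-w_i}$, $z_i=e^{-w_i}/S$, $\rho=p_2(z)$ and $\rho_3=p_3(z)$. By the Cauchy--Schwarz inequality, $\rho_3\ge\rho^2$. Differentiating in $w$ gives $\partial_i\rho=2z_i(\rho-z_i)$, so $\sum_i\partial_i\rho=0$ and
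\begin{gather*}
\sum_ie^{-w_i}\partial_i\rho=2S(\rho^2-\rho_3)\le0,\qquad
\frac12\sum_i\partial_i^2\rho=\rho+3\rho^2-4\rho_3\le\rho-\rho^2\le\frac14,\\
\frac k2\sum_{i<j}\coth\frac{w_i-w_j}2\,(\partial_i-\partial_j)\rho
=k\sum_{i<j}(z_i+z_j)(z_i+z_j-\rho)=k(1-\rho).
\end{gather*}
Since $\rho(w_0)=1/N$ and $\nabla\rho$ is bounded, It\^o's formula gives the second bound in \eqref{est}.

As $\eta\to0$, the law of $Y_t$ converges to its law under $Y_0=0$, by Theorem \ref{main}. By \eqref{low}, the limit is carried by $(0,\infty)^N$. Both bounds pass to the limit, because variance is lower semicontinuous under weak convergence and $\rho$ is bounded and continuous.
\end{proof}

We next recall the $\beta$-Wishart ensemble \cite{DEKV}. For $c>k(N-1)$ and a covariance $y\in(0,\infty)^N$, it is the law on $C([0,\infty))$ given by
\begin{equation}\label{Lam}
\Lambda^N_c(y,\dd u)=\frac{N!}{\Gamma_N(c)}(\det y)^{-c}J(-u,1/y)(\det u)^{c-k(N-1)-1}\omega(u)\,\dd u,
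\end{equation}
where $\Gamma_N(c)=\prod_{j=1}^N\Gamma(c-k(j-1))\Gamma(1+jk)/\Gamma(1+k)$. A formula conjectured by Macdonald and proved by Brennecken and R\"osler \cite[Section 3]{BR} states that
\begin{equation}\label{macd}
\int P_\kappa(u)\,\Lambda^N_c(y,\dd u)=[c]_\kappa P_\kappa(y),\qquad
[c]_\kappa=\prod_j\bigl(c-k(j-1)\bigr)_{\kappa_j},
\end{equation}
with $(\cdot)_n$ the rising factorial. The case $\kappa=0$ says that \eqref{Lam} has mass one. With (J2) it gives
\begin{equation}\label{trace}
\int e^{sp_1(u)}\Lambda^N_c(y,\dd u)=\prod_i(1-sy_i)^{-c},\qquad s<1/\max_iy_i .
\end{equation}
So $p_1(u)$ is distributed as $\sum_iy_i\gamma_i$, with independent gamma variables $\gamma_i$ of shape $c$. In particular, its $n$th moment is at most $C_n|y|^n$.

The next theorem is an intertwining of the kind studied in one dimension in \cite{CPY}. Checking such relations on Jack polynomials is an idea used in \cite{RS}. Here the moments grow too fast for the method of moments, and we use \eqref{flow} instead.

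\begin{theorem}\label{wishart}
Let $a=\alpha+1$, $\delta=a+b>0$ and $c=\delta+k(N-1)$. Let $R$ be the interacting hyperbolic Bessel process and $Y$ the $\A_{0,a,1}$-process, both started from $0$. Then, for $t>0$,
\[
\PP(\cosh R_t-\one\in\dd u)=\E\,\Lambda^N_c(Y_t,\dd u).
\]
\end{theorem}

\begin{proof}
Write $\Lambda=\Lambda^N_c$. The generators of $\cosh R-\one$ and of $Y$ are
\[
\mathcal L=\tfrac12D_2+aE_1+D_1+\delta E_0,\qquad \mathcal M=\tfrac12D_2+aE_1+E_0 .
\]
We first prove that
\begin{equation}\label{int}
\mathcal M\Lambda f=\Lambda\mathcal Lf
\end{equation}
for symmetric polynomials $f$. By \eqref{jack} and \eqref{macd}, $\Lambda$ commutes with $D_2$ and $E_1$ on these. The binomial formula (see \cite[Section 3]{BR}) expands $P_\kappa(\one+u)$ in the $P_\mu(u)$ with $\mu\subseteq\kappa$. Its part of degree $|\kappa|-1$ gives $E_0P_\kappa=\sum_ig_iP_{\kappa-e_i}$ for some constants $g_i$, the sum being over those $i$ for which $\kappa-e_i$ is a partition. Since $2D_1=E_0D_2-D_2E_0$, formula \eqref{jack} yields
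\[
(D_1+\delta E_0)P_\kappa=\sum_ig_i\bigl(\kappa_i-1+k(N-i)+\delta\bigr)P_{\kappa-e_i}
=\sum_ig_i\frac{[c]_\kappa}{[c]_{\kappa-e_i}}P_{\kappa-e_i}.
\]
Thus $\Lambda(D_1+\delta E_0)P_\kappa=[c]_\kappa E_0P_\kappa=E_0\Lambda P_\kappa$, which proves \eqref{int} for polynomials.

Next fix $\lambda\in C([0,\infty))$ and put $f_\zeta=J(-\zeta\lambda,\cdot)$ for $\zeta\in\mathbb C$. Let $y$ range over a cube $[\eta,1/\eta]^N$ with $0<\eta<1$. By (J3), the $y$-derivatives of $J(-u,1/y)$ of order $n$ are bounded by $C(1+|u|)^ne^{-\eta p_1(u)}$. If $|\lambda|\operatorname{Re}\zeta>-\eta/2$, the derivatives of $f_\zeta$ of order $n$ are bounded by $|\zeta\lambda|^ne^{\eta p_1(u)/2}$. Hence, using \eqref{pair}, the function
\[
\zeta\mapsto\mathcal M\Lambda f_\zeta(y)-\Lambda\mathcal Lf_\zeta(y)
\]
is holomorphic in that region and can be differentiated under the integral signs. Every $\zeta$-derivative of $f_\zeta$ at $0$ is a symmetric polynomial. So the function vanishes identically, and \eqref{int} holds for $f=J(-\lambda,\cdot)$.

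For this $f$, the function $g=\Lambda f$ is smooth and symmetric on $(0,\infty)^N$, with $|g|\le1$ and $|\mathcal Mg|=|\Lambda\mathcal Lf|\le C(1+|y|^2)$. Start $Y$ from $\eta\one$. By Proposition \ref{cov} it stays in $(0,\infty)^N$. Localization on cubes and \eqref{mom} show that $g(Y_t)-\int_0^t\Lambda\mathcal Lf(Y_s)\,\dd s$ is a martingale.

The measures $\E\Lambda(Y_t,\cdot)$ are weakly continuous in $t$ by Scheff\'e's lemma. Their moments are locally bounded by \eqref{trace} and \eqref{mom}. Since $J(-\lambda,\one+u)=e^{-p_1(\lambda)}f(u)$, their translates by $\one$ form an $\A_{-1,a,b}$-flow. So do the marginals of the $\A_{-1,a,b}$-process $X$ with $X_0-\one\sim\Lambda(\eta\one,\cdot)$, as $X_0$ has all moments. By \eqref{flow}, $X_t-\one$ has the law $\E\Lambda(Y_t,\cdot)$.

Finally let $\eta\to0$. Then $\Lambda(\eta\one,\cdot)$ tends to the point mass at $0$, and the laws of $X_t$ and $Y_t$ converge by Theorem \ref{main}. By Proposition \ref{cov}, the limit law of $Y_t$ is carried by $(0,\infty)^N$, where $y\mapsto\Lambda(y,\cdot)$ is continuous. The theorem follows.
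\end{proof}

For $N=1$ this is the case $x=0$ of \cite[Theorem 2.14]{JW}. Combined with a change of measure, which corresponds to Euler's transformation of the hypergeometric function, it gives a formula for the heat kernel.

\begin{theorem}\label{heat}
Let $a,\delta,c$ and $R$ be as in Theorem \ref{wishart}, and put $s=1-a+b$. Let $\widetilde Y$ be the $\A_{0,1+b,1}$-process started from $0$. For $t>0$, the density of $\cosh R_t$ with respect to the measure $\omega(x)\prod_i(x_i-1)^{a+b-1}(x_i+1)^{a-b-1}\,\dd x$ on $C([1,\infty))$ is
\[
h_t(x)=\frac{N!\,2^{Ns}e^{Nsct/2}}{\Gamma_N(c)}\,
\E\bigl[(\det\widetilde Y_t)^{-c}J(\one-x,1/\widetilde Y_t)\bigr].
\]
On $(1,\infty)^N$ the function $h_t$ is the ordinary Laplace transform of a positive measure on $[0,\infty)^N$. In particular, it is jointly completely monotone and log-convex.
\end{theorem}

\begin{proof}
Let $\A=\A_{-1,a,b}$ and $\psi(x)=\prod_i((x_i+1)/2)^s$. On $[1,\infty)^N$, $\psi$ agrees with a function in $\mathcal T$. Since $s-1=b-a$,
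\[
\frac{\A\psi}\psi=s\sum_i\frac{(b-a)(x_i-1)/2+ax_i+b}{x_i+1}
+ks\sum_{i\ne j}\frac{x_i-1}{x_i-x_j}=\frac{Nsc}2 .
\]
Also $(x_i^2-1)\partial_i\log\psi=s(x_i-1)$. Hence, for $f\in\mathcal T$,
\[
\A(\psi f)=\psi\cdot\bigl(\A_{-1,a+s,b-s}f+\tfrac12Nsc\,f\bigr).
\]
It follows that $e^{-Nsct/2}\psi(x)\PP(\cosh R_t\in\dd x)$ is an $\A_{-1,a+s,b-s}$-flow started from the point mass at $\one$. The new parameters have the same sum $\delta$, and $a+s=1+b$. By \eqref{flow} and Theorem \ref{wishart}, this flow is the translate of $\E\Lambda^N_c(\widetilde Y_t,\cdot)$. This gives the formula.

By (J3), $J(\one-x,z)=\int e^{-\langle x-\one,\xi\rangle}\mu_z(\dd\xi)\le\exp(-p_1(z)\min_i(x_i-1))$ for $z\in(0,\infty)^N$. So $h_t$ is finite on $(1,\infty)^N$ and is a positive mixture of exponentials.
\end{proof}

\begin{remark}
The process $\widetilde Y$ does not depend on $\alpha$, so one process gives the kernels for all indices. For real hyperbolic spaces this phenomenon is familiar from Gruet's formula \cite{Gr}. A different integral formula for Heckman--Opdam heat kernels, based on their spectral representation, is given in \cite{MS}.
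\end{remark}

\subsection{Interacting hyperbolic Bessel processes with many particles}

Fix $k,\delta>0$ and put $c_N=\delta+k(N-1)$. Consider the $\beta$-Laguerre ensemble $\Lambda^N_{c_N}(N\one,\cdot)$, whose density is proportional to $\omega(u)\prod_iu_i^{\delta-1}e^{-u_i/N}$. Ram\'irez and Rider \cite[Theorem 1]{RR} proved that, for each $n$, its $n$ smallest points converge jointly in law as $N\to\infty$. We denote the limits by $0<\mathfrak b_1<\mathfrak b_2<\cdots$. They are $k$ times the eigenvalues of the stochastic Bessel operator with parameters $\beta$ and $\delta/k-1$.

To treat a general covariance, we exchange the number of particles with the number of test variables. Other dualities of this type can be found in \cite{De,Fo}.

\begin{proposition}\label{swap}
Let $z\in(0,\infty)^N$ and $\lambda\in(0,\infty)^r$. If $U\sim\Lambda^N_{c_N}(1/z,\cdot)$ and $U'\sim\Lambda^r_{c_r}(1/\lambda,\cdot)$, then
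\begin{equation}\label{Nr}
\E\prod_{i=1}^N\prod_{l=1}^r(1+\lambda_l/U_i)^{-k}
=\E\prod_{i=1}^N\prod_{l=1}^r(1+z_i/U'_l)^{-k}.
\end{equation}
\end{proposition}

\begin{proof}
Let $c=c_{N+r}$. Take independent $\widetilde U\sim\Lambda^N_c(1/z,\cdot)$, $\widetilde U'\sim\Lambda^r_c(1/\lambda,\cdot)$ and gamma variables $\gamma_{il}$ of shape $k$. Put
\[
T=\sum_{i,l}\gamma_{il}\widetilde U_i/\lambda_l,\qquad
T'=\sum_{i,l}\gamma_{il}\widetilde U'_l/z_i .
\]
The Cauchy identity \cite[Section VI.10]{Mac} states that, as power series,
\[
\prod_{i,l}(1-x_iv_l)^{-k}=\sum_\kappa b_\kappa P_\kappa(x)P_\kappa(v),
\]
where $\kappa$ has at most $\min(N,r)$ parts and $b_\kappa$ depends only on $\kappa$ and $k$. Near the origin, its left-hand side is $\E\exp\sum_{i,l}\gamma_{il}x_iv_l$. Comparing homogeneous parts and using \eqref{macd}, we obtain
\[
\E T^n=n!\sum_{|\kappa|=n}b_\kappa[c]_\kappa P_\kappa(1/z)P_\kappa(1/\lambda)=\E(T')^n .
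\]
The variable $T$ is at most a constant times the product of $\sum\gamma_{il}$ and $p_1(\widetilde U)$. These are independent and, by \eqref{trace}, each has a finite exponential moment. So $\E T^n\le C^n(n!)^2$, and Carleman's condition for the Stieltjes moment problem, $\sum_n(\E T^n)^{-1/(2n)}=\infty$, holds. Therefore $T\law T'$.

Now $\E e^{-T}=\E\prod_{i,l}(1+\widetilde U_i/\lambda_l)^{-k}$ and
\[
\prod_{i,l}(1+\lambda_l/u_i)^{-k}=(\det u)^{kr}(\det\lambda)^{-kN}\prod_{i,l}(1+u_i/\lambda_l)^{-k}.
\]
Since $c=c_N+kr$, formula \eqref{Lam} shows that the left-hand side of \eqref{Nr} equals
\[
\frac{G_{N+r}}{G_NG_r}(\det z)^{-kr}(\det\lambda)^{-kN}\,\E e^{-T},
\qquad G_n=\prod_{j=0}^{n-1}\Gamma(\delta+kj).
\]
The right-hand side equals the same expression with $T'$ in place of $T$.
\end{proof}

The next proposition is a hard-edge limit theorem for $\beta$-Wishart ensembles. For complex Wishart matrices see \cite{HHN}. The space and the test functions in the proof come from the boundary theory of orbital $\beta$-processes \cite{AN}; for $\beta=2$ they are also used in \cite{AL}.

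\begin{proposition}\label{univ}
For each $N$, let $z=z^{(N)}$ be a random point of $(0,\infty)^N$, and let $U$ have conditional law $\Lambda^N_{c_N}(1/z,\cdot)$ given $z$. If $p_2(z)/p_1(z)^2\to0$ in probability, then, for each $n$, the vector $p_1(z)(U_1,\dots,U_n)$ converges in law to $(\mathfrak b_1,\dots,\mathfrak b_n)$.
\end{proposition}

\begin{proof}
By scaling in \eqref{Lam} we may assume that $p_1(z)=1$. Then $\max_iz_i\to0$ in probability. Let $\Omega$ be the set of pairs $(\xi,\sigma)$ with $\xi_1\ge\xi_2\ge\dots\ge0$ and $\sum_i\xi_i\le\sigma<\infty$, with coordinatewise convergence. The sets $\{\sigma\le M\}$ are compact, so $\Omega$ is locally compact. For $v>0$ define
\[
\Psi_v(\xi,\sigma)=e^{-kv\sigma}\prod_ie^{kv\xi_i}(1+v\xi_i)^{-k}.
\]
Since $\xi_i\le\sigma/i$, the product converges locally uniformly. Also $0<\Psi_v\le(1+v\sigma)^{-k}$, so $\Psi_v\in C_0(\Omega)$. These functions separate points, because $\Psi_v^{-1/k}$ extends to an entire function of $v$ with zeros $-1/\xi_i$ and with derivative $\sigma$ at $0$. By the Stone--Weierstrass theorem, their finite products span a dense subspace of $C_0(\Omega)$.

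Let $\Xi_N=\bigl((1/U_1,\dots,1/U_N,0,\dots),\,p_1(1/U)\bigr)\in\Omega$. Apply \eqref{Nr} conditionally on $z$, with $U'$ independent of $z$. Bounded convergence gives
\[
\E\prod_{l=1}^r\Psi_{\lambda_l}(\Xi_N)=\E\prod_{l=1}^r\prod_{i=1}^N(1+z_i/U'_l)^{-k}
\longrightarrow\E e^{-kp_1(1/U')}.
\]
Thus the laws of $\Xi_N$ converge vaguely, and the limit does not depend on the sequence $z^{(N)}$. For $r=1$ the right-hand side is $\E e^{-k\lambda_1/\gamma}$, with $\gamma$ a gamma variable of shape $\delta$. It tends to $1$ as $\lambda_1\to0$. Since $\Psi_v\le1$, the limit has mass one, so the convergence is weak. The choice $z^{(N)}=\one/N$ identifies the coordinates $\xi_j$ of the limit with $1/\mathfrak b_j$.
\end{proof}

\begin{theorem}\label{edge}
Let $R$ be the interacting hyperbolic Bessel process with $N$ particles, started from $0$, with $\alpha+1+b=\delta>0$. For $t>0$ put $m=\exp(\E\log S_t)$, where $S_t$ is as in Proposition \ref{cov} with $a=\alpha+1$.

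{\rm(a)} Fix $k$ and $\delta$. Let $N\to\infty$ and $t=t_N\to0$, and let $\alpha=\alpha_N$ be any real sequence. Then, for each $n$,
\[
m\,(\cosh R^1_t-1,\dots,\cosh R^n_t-1)\longrightarrow(\mathfrak b_1,\dots,\mathfrak b_n)
\quad\text{in law.}
\]

{\rm(b)} If $\delta=1$, then for all $N,k,\alpha$ and $t$ we have $\PP(\cosh R^1_t-1>v)=\E e^{-vS_t}$ for $v\ge0$, and
\[
\sup_{v\ge0}\bigl|\PP\bigl(m(\cosh R^1_t-1)>v\bigr)-e^{-v}\bigr|\le\frac t6 .
\]
\end{theorem}

\begin{proof}
(a) By Theorem \ref{wishart}, $\cosh R_t-\one$ has the law of $U$ in Proposition \ref{univ} with $z=1/Y_t$. The second bound in \eqref{est} verifies the hypothesis of that proposition. The first bound shows that $p_1(z)/m=S_t/m\to1$ in probability.

(b) For $\delta=1$ the factor $\det u$ is absent from \eqref{Lam}. Replacing $u$ by $u+v\one$ and using (J2), we get
\[
\Lambda^N_{c_N}(y,\{u_1>v\})=e^{-vp_1(1/y)}.
\]
Theorem \ref{wishart} now gives the first formula. Let $g(w)=\exp(-e^w)$. Then $|g''|\le\sup_{x>0}|x^2-x|e^{-x}<1/3$. For $v>0$, the difference to be estimated is
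\[
\E g(\log v+\log S_t-\E\log S_t)-g(\log v).
\]
By Taylor's formula and \eqref{est}, its absolute value is at most $t/6$.
\end{proof}

\begin{remark}
Consider a wire of length $L$ with $N$ channels and mean free path $l$, and let $L_{\rm loc}=(\beta N+2-\beta)l$ be its localization length. The DMPK equation \cite{Be} describes the transmission eigenvalues $T_i$ through $\lambda_i=(1-T_i)/T_i$. It is the forward equation, in the variable $L$ and with initial state $0$, of the generator
\[
\frac2{L_{\rm loc}}\,\omega^{-1}\sum_i\partial_i\bigl(\lambda_i(1+\lambda_i)\,\omega\,\partial_i\bigr).
\]
In the variables $x_i=1+2\lambda_i$ this is $(4/L_{\rm loc})\A_{-1,1,0}$. So $\alpha=b=0$, $\delta=1$ and $t=4L/L_{\rm loc}$.

Theorem \ref{edge} therefore gives the joint limit law of the largest transmission eigenvalues for every $\beta>0$, assuming only that $N\to\infty$ and $L/L_{\rm loc}\to0$. For the largest one, the law of $2m(1-T_{\max})/T_{\max}$ is within $2L/(3L_{\rm loc})$ of the standard exponential law in Kolmogorov distance. The scale $m$ is deterministic; we do not compute its asymptotics.
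\end{remark}

\end{document}
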